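# The spectral Turán problem for an arbitrary forbidden graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest $A_\alpha$-spectral radius of an $n$-vertex $F$-free graph, for an arbitrary fixed graph $F$ of chromatic number $r+1$. This includes the adjacency and signless Laplacian problems. For $\alpha<1-1/r$ we express the answer through $\mathrm{ex}(n,F)$, with an error term that is sharp in general, and show that spectral extremal graphs are nearly edge-extremal. For $\alpha=1-1/r$ the second-order term either converges or has order at least $\sqrt n$, and we find its limit or its order. For $\alpha>1-1/r$ we determine the answer up to $o(1)$. As a consequence we prove the conjecture of de Freitas, Nikiforov and Patuzzi on graphs with no $K_{s,t}$.

## 1. Introduction

For $0\le\alpha<1$, let $\lambda_\alpha(G)$ be the largest eigenvalue of
$$A_\alpha(G)=\alpha\operatorname{diag}(d_v)+(1-\alpha)A(G),$$
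where $d_v$ is the degree of $v$. Thus $\lambda_0$ is the adjacency spectral radius, and $q=2\lambda_{1/2}$ is the signless Laplacian spectral radius. Let $\mathrm{ex}(n,F)$ and $\mathrm{spex}_\alpha(n,F)$ be the maxima of $e(G)$ and $\lambda_\alpha(G)$ over $n$-vertex $F$-free graphs. Let $\mathrm{EX}(n,F)$ and $\mathrm{SPEX}_\alpha(n,F)$ be the sets of maximizers.

Throughout, $F$ has $f$ vertices and chromatic number $r+1\ge2$. The Turán graph $T_r(n)$ has $t_r(n)$ edges, and
$$\pi=1-1/r,\qquad \beta=1-\alpha,\qquad s(n)=\mathrm{ex}(n,F)-t_r(n).$$

### Previous results

Nikiforov [14] solved the problem for cliques and found the threshold $\alpha=\pi$. For general non-bipartite $F$, the estimate $\mathrm{spex}_\alpha(n,F)=\pi n+o(n)$ is due to Nikiforov [13] for $\alpha=0$, and to Zheng, Li and Su [21] for $\alpha=1/2$. The finer results known to me need further hypotheses on $F$.

- If $s(n)=O(1)$, then $\mathrm{SPEX}_\alpha\subseteq\mathrm{EX}$ for large $n$. Wang, Kang and Xue [16] proved this for $\alpha=0$, $r\ge2$. Chen, Jin, Zhang and Zhang [4] proved it for $\alpha=1/2$, $r\ge3$.
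- For $\alpha=0$ the containment extends to certain $F$ with $s(n)=O(n)$ [1, 9, 20], but it fails for large odd wheels [6]. Wu, Lu and Kang [18] gave an $A_\alpha$ criterion for degree-stable problems.
- For $\alpha=1/2$, exact answers are known for $t$-color-critical graphs with $r\ge3$ [5], and for various particular graphs with $r\le2$, such as disjoint triangles [3, 19].
- Byrne, Desai and Tait [2] treat many $F$ with $\mathrm{ex}(n,F)=O(n)$. For complete bipartite $F$, de Freitas, Nikiforov and Patuzzi [10] conjectured a sharp bound on $q$ and proved it when one side has two vertices.

### New results

Let $K_j[f]$ be the complete $j$-partite graph with classes of size $f$. For $j\ge1$, let $\mathcal H_j$ be the class of graphs $H$, with at least one vertex, such that the join $H\vee K_j[f]$ is $F$-free. The join of such an $H$ with any $j$-partite graph is $F$-free. The class is closed under subgraphs, and membership is determined by subgraphs with at most $f$ vertices.

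Let $k$ be the largest order of a member of $\mathcal H_r$, with $k=0$ if there is none. Equivalently, $k+1$ is the least size of a color class in a proper $(r+1)$-coloring of $F$.

For $r\ge2$ put $\mathcal H=\mathcal H_{r-1}$. This is essentially the class of graphs avoiding Simonovits's decomposition family of $F$. Define
$$P(n)=1+\max\Big\{\sum_v d_H(v)^2: H\in\mathcal H,\ |H|\le n\Big\}.$$

**Theorem A (below the threshold).** *Let $r\ge2$ and $0\le\alpha<\pi$. Then*
$$\mathrm{spex}_\alpha(n,F)=\lambda_\alpha(T_r(n))+\frac{2s(n)}n+O\Big(\frac{P(n)}{n^2}\Big),$$
*and every $G\in\mathrm{SPEX}_\alpha(n,F)$ has $e(G)\ge\mathrm{ex}(n,F)-O(P(n)/n)$.*

By Lemma 3 below, this gives the following bounds for large $n$.

| Hypothesis | Eigenvalue error | $\mathrm{ex}(n,F)-e(G)$ |
|---|---|---|
| $s(n)=O(1)$ | $O(n^{-2})$ | $0$ |
| $k=0$ | $O(n^{-1})$ | $O(1)$ |
| $s(n)=O(n^{1+\gamma})$, $0\le\gamma<1/2$ | $O(1)$ | $O(n)$ |
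| $s(n)=O(n^{3/2})$ | $O(\log n)$ | $O(n\log n)$ |
| $s(n)=O(n^{1+\gamma})$, $\gamma>1/2$ | $O(n^{2\gamma-1})$ | $O(n^{2\gamma})$ |
| $s(n)/n\to\infty$ | $o(s(n)/n)$ | $o(s(n))$ |

The first row contains the theorems of [4] and [16]. Section 8 shows that the eigenvalue error term is attained and can be unbounded.

**Theorem B (at the threshold).** *Let $r\ge2$ and $\alpha=\pi$. Then*
$$\max\Big\{\frac{\sqrt{kn}}r,\frac{2s(n)}n\Big\}-O(1)\le \mathrm{spex}_\alpha(n,F)-\pi n\le\frac{\sqrt{kn}}r+O\Big(1+\frac{s(n)}n\Big).$$

Write $L$ for the Laplacian and $J$ for the all-ones matrix. When $j\beta<1$, let $\mu_j(H)$ be the largest eigenvalue of
$$B_j(H)=A(H)-\alpha L(\overline H)+c_jJ,\qquad c_j=\frac{\beta}{1-j\beta}-1.$$

**Theorem C (bounded second-order term).** *Suppose that $F$ is not a subgraph of a star. Suppose also that $\alpha>\pi$, or that $\alpha=\pi>0$ and $k=0$. Then $\mu=\sup\{\mu_j(H):j\ge1,\ H\in\mathcal H_j\}$ is finite, and*
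$$\mathrm{spex}_\alpha(n,F)=\alpha n+\mu+o(1).$$
*If $\alpha>\pi$ and $n$ is large, every spectral extremal graph is a join $H\vee R$, where $|H|=O(1)$ and, for some $j$, we have $H\in\mathcal H_j$ and $\mu_j(H)=\mu$. The same holds for $\alpha=\pi$ if $\mu$ exceeds $\mu_\infty:=\limsup_{H\in\mathcal H,\,|H|\to\infty}\mu_{r-1}(H)$.*

The hypotheses ensure that $j\beta<1$ whenever $\mathcal H_j\neq\emptyset$. For bipartite $F$, the supremum is a maximum over graphs with at most $k$ vertices.

For the signless Laplacian, Theorems A–C cover every $F$ that is not a subgraph of a star. When $\chi(F)\ge4$, Theorem A applies. When $\chi(F)=3$ and $k\ge1$, the maximum of $q$ is $n+\Theta(\sqrt n+s(n)/n)$. In all remaining cases it is
$$n+\sup_{H\in\mathcal H_1}\lambda_{\max}\big(2A(H)-L(\overline H)\big)+o(1).$$

We also obtain two exact results.

**Theorem D.** *Let $r\ge2$, $h\ge1$ and $0\le\alpha\le\pi$. Suppose that for all large $n$ some member of $\mathrm{EX}(n,F)$ has the form $K_h\vee R$, where $R$ differs from $T_r(n-h)$ in $O(1)$ edges. Then $\mathrm{SPEX}_\alpha(n,F)\subseteq\mathrm{EX}(n,F)$ for large $n$.*

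Simonovits [15] showed that $K_{t-1}\vee T_r(n-t+1)$ is the unique edge-extremal graph for a $t$-color-critical $F$ and large $n$. So Theorem D recovers [5] for $t\ge2$ and extends it to chromatic number three. This covers the Petersen graph and all disjoint unions of two or more odd cycles.

**Theorem E (the conjecture of [10]).** *Let $d\ge t-1\ge1$ and let $n$ be large. Every $n$-vertex $K_{t,d+1}$-free graph $G$ satisfies*
$$q(G)\le\frac n2+d+t-2+\frac12\sqrt{(n-2-2d)^2+4(t-1)(n-t+1)},$$
*with equality if and only if $G$ is the join of $K_{t-1}$ and a $d$-regular graph.*

We prove the corresponding statement for every $0<\alpha<1$. We do not treat the adjacency problem for bipartite $F$, and our thresholds for $n$ are not explicit.

## 2. Tools

We work with a sequence of graphs $G$ of order $n\to\infty$ and pass to subsequences freely. Estimates are uniform over vertices. We write $V=V(G)$ and $\Gamma(v)$ for the neighborhood of $v$.

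For every vector $z$,
$$z^TA_\alpha(G)z=\sum_{uv\in E(G)}w(z_u,z_v),\qquad w(a,b)=2ab+\alpha(a-b)^2 .$$
In particular $\lambda:=\lambda_\alpha(G)\ge2e(G)/n$.

Following an idea that goes back to Wilf [17], we view a Perron vector as a probability distribution. Let $x\ge0$ be an eigenvector for $\lambda$ with sum $1$, and put
$$\theta=\lambda-\alpha n,\qquad \nu=\sum_v x_v^2,\qquad \rho=x^TA(G)x,\qquad x(S)=\sum_{v\in S}x_v .$$
Since $A_\alpha(G)-\alpha nI=A(G)-\alpha J-\alpha L(\overline G)$, we have
$$\theta\nu=\rho-\alpha-\alpha\,x^TL(\overline G)x. \tag{1}$$
For any other probability vector, (1) holds with $\ge$. The eigenvalue equation reads
$$\big(\theta+\alpha(n-d_v)\big)x_v=\beta\,x(\Gamma(v)). \tag{2}$$
If $G$ is spectral extremal and $G'$ is an $F$-free graph on $V$, then
$$x^TA_\alpha(G')x\le x^TA_\alpha(G)x. \tag{3}$$

We use the **cloning** operation of Erdős and Simonovits. Choose a vertex $v$ and a set $S$ of $f$ other vertices, and replace $\Gamma(v)$ by a set of common neighbors of $S$ other than $v$. This preserves $F$-freeness: a copy of $F$ through $v$ misses a vertex of $S$, which could replace $v$.

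In the next two lemmas $x$ is any probability vector, and $\rho=x^TA(G)x$. Call $x$ *diffuse* if $\max_v x_v\to0$.

**Lemma 1.** *Let $x$ be diffuse and let $G$ be $K_{j+1}[f]$-free. Then $\rho\le1-1/j+o(1)$. If also $\rho\ge1-1/j-o(1)$, then $V$ has a partition into $j$ parts such that the sum of $x_ux_v$ over edges inside parts is $o(1)$.*

*Proof.* Map the vertices of $K_{j+1}[f]$ to $V$ independently according to $x$. The map is injective with probability $1-o(1)$, so it is a homomorphism with probability $o(1)$. By Jensen's inequality, applied once for each class, the latter probability is at least $p^{f^{j+1}}$, where $p$ is the probability that $j+1$ samples form a clique. Hence $p=o(1)$.

Blow up $G$ so that the proportions of the twin classes approximate $x$ within $o(1)$ in total variation. By the removal lemma [7], the blow-up becomes $K_{j+1}$-free after deleting edges of density $o(1)$. Turán's theorem gives the first claim. The Erdős–Simonovits stability theorem (see [11]) gives the second claim for the blow-up. Now assign each vertex of $G$ independently to the part of a random one of its twins, and take expectations. ∎

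**Lemma 2.** *Let $r\ge2$, let $G$ be $F$-free, let $x$ be diffuse, and let $\rho\ge\pi-o(1)$. There is a partition $V_1,\dots,V_r$ with the following properties, where for $v\in V_i$ we put*
$$a_v=x(\Gamma(v)\cap V_i),\qquad b_v=x\big(V\setminus(V_i\cup\Gamma(v))\big).$$

*(i) We have $x(V_i)=1/r+o(1)$ and $\sum_v x_v(a_v+b_v)=o(1)$. Also $x(\Gamma(v)\cap V_j)\ge a_v$ for all $v$ and $j$.*

*(ii) Fix $\varepsilon>0$ and let $n$ be large. A set whose common neighborhood has weight at least $\varepsilon$ in every part has at most $k$ elements. The set $W=\{v:a_v>\varepsilon\}$ has at most $2k\varepsilon^{-rf}$ elements.*

*(iii) There are random sets $U_i\subseteq V_i$ with $\Pr(v\notin U_i)\le2rfb_v+o(1)$ for $v\in V_i$. Whenever $U_i$ is nonempty, $G[U_i]\in\mathcal H$ and $x(U_i)\ge1/(2r)$.*

*Proof.* Choose the partition to minimize $\sum x_va_v$. Put each vertex of weight zero in a part where its neighbors have least weight. This gives the last assertion of (i). The others follow from Lemma 1 and the identity
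$$\rho=1-\sum_i x(V_i)^2+\sum_v x_va_v-\sum_v x_vb_v.$$

Take subsets of the $r$ parts, each of weight at least $\varepsilon$, and sample $f$ vertices from each in proportion to $x$. By (i) and diffuseness, the samples form a $K_r[f]$ with probability $1-o(1)$. A $K_r[f]$ has at most $k$ common neighbors, which proves the first claim of (ii).

Now sample from the whole parts. For $v\in W$, the samples form a $K_r[f]$ inside $\Gamma(v)$ with probability at least $\varepsilon^{rf}-o(1)$. These probabilities sum to at most $k$, which bounds $|W|$.

For (iii), let $U_i'$ be the common neighborhood in $V_i$ of the samples from the other parts. Then $\Pr(v\notin U_i')\le2rfb_v$, so $\mathbb E\,x(V_i\setminus U_i')=o(1)$. With probability $1-o(1)$, those samples form a $K_{r-1}[f]$ and $x(U_i')\ge1/(2r)$. Put $U_i=U_i'$ on this event, and $U_i=\emptyset$ otherwise. ∎

When using this lemma we fix $0<\varepsilon\le1/(100rf)$ and call $v$ *good* if $b_v\le2\varepsilon$. For large $n$, any set $S$ of at most three good vertices of $V_i$ satisfies
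$$\Pr(S\subseteq U_i)\ge1-13rf\varepsilon\ge\tfrac12. \tag{4}$$

Put $\sigma(n)=1+\max\{e(H)/|H|:H\in\mathcal H,\ |H|\le n\}$.

**Lemma 3.** *Let $r\ge2$.*

*(a) $\sigma(n)=O(1+s(n)/n)$.*

*(b) If $k=0$, members of $\mathcal H$ have maximum degree less than $f$. If $k\ge1$, then $P(n)>(n-1)^2$.*

*(c) Either $P$ is bounded, or $P(n)\ge n$ for all $n$ and $s(n)\to\infty$.*

*(d) If $H\in\mathcal H$ and $|H|\le n$, the $t$-th largest degree of $H$ is at most $4n\sigma(2t)/t$.*

*Proof.* (a) Let $H\in\mathcal H$ with $|H|\le n$. Whenever a connected graph on at most $f$ vertices occurs in $H$ but has no $f$ disjoint copies, delete a maximal family of disjoint copies. In total this deletes $O(1)$ vertices. If nothing remains, then $e(H)/|H|=O(1)$. Otherwise the remaining graph $H'$ has $e(H')/|H'|\ge e(H)/|H|-O(1)$.

Every subgraph on at most $f$ vertices of a disjoint union of copies of $H'$ embeds in $H'$, one component at a time. So all such unions lie in $\mathcal H$. Take one of order between $n$ and $2n$, and insert a random induced subgraph of order $\lceil n/r\rceil$ into a class of $T_r(n)$. This gives $s(n)=\Omega(n\,e(H')/|H'|)$.

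(b) Use $K_{1,f}\vee K_{r-1}[f]=K_1\vee K_r[f]$. If $k=0$, then $K_{1,f}\notin\mathcal H$. If $k\ge1$, all stars lie in $\mathcal H$.

(c) If $P$ is unbounded, then $\mathcal H$ contains all stars or all matchings. Either can be inserted into a class of $T_r(n)$.

(d) Let $d$ be that degree. The $t$ vertices of largest degree, together with a random $t$-set, span at least $t^2d/(2n)$ edges in expectation. They always span at most $2t\sigma(2t)$ edges. ∎

The first two rows of the table follow from (b) and (c). The next three follow from (a) by summing squares in (d). For the last row, (a) and the Erdős–Stone theorem give $\sigma(t)=o(t)$. So (d) gives $P(n)\le C_\eta n^2+2\eta n^2\sigma(n)$ for every $\eta>0$.

## 3. Proof of Theorem B

Here $\alpha=\pi$ and $\beta=1/r$. Let $G$ be spectral extremal.

**Lower bounds.** Since $\lambda\ge2\,\mathrm{ex}(n,F)/n$, we have $\theta\ge2s(n)/n-O(1)$.

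For $k\ge1$, consider the $F$-free graph $\overline{K_k}\vee T_r(n-k)$. Spread weight $y=\sqrt{k/n}$ evenly on $\overline{K_k}$, and weight $(1-y)/r$ evenly on each other class. The Laplacian term in (1) vanishes. Also $\rho-\pi=2y/r+O(1/n)$ and $\nu=2/n+O(n^{-3/2})$. Hence $\theta\ge\sqrt{kn}/r-O(1)$.

**Upper bound.** We may assume $\theta\to\infty$. By (1), $\nu\le1/\theta\to0$ and $\rho\ge\pi$. So Lemma 2 applies to the Perron vector $x$. Put
$$D=\{v:x(\Gamma(v))>1-\varepsilon\},\qquad y=x(D).$$
Lemma 2(ii) gives $|D|\le k$. For $v\notin D$, Cauchy–Schwarz gives $\varepsilon^2\le x(V\setminus\Gamma(v))^2\le(n-d_v)\nu$. Since $\beta\le\alpha$, equation (2) yields
$$x_v\le\nu/\varepsilon^2\qquad(v\notin D). \tag{5}$$

Let $E_0$ be the set of edges inside parts whose two ends are good and outside $D$. We claim that
$$\rho\le1-\frac{(1-y)^2}r+2\sum_{uv\in E_0}x_ux_v+2x(W\setminus D). \tag{6}$$
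To see this, let $E_1$ be the set of all edges inside the sets $V_i\setminus D$. Counting ordered non-adjacent pairs gives
$$1-\rho\ge\sum_i x(V_i\setminus D)^2-2\sum_{uv\in E_1}x_ux_v+\sum_v x_vb_v .$$
Charge each edge of $E_1\setminus E_0$ to an end $v$ that is not good. The charge to $v$ is at most $2x_va_v$. This is at most $x_vb_v$ if $v\notin W$, and at most $2x_v$ otherwise. This proves (6).

Each $G[U_i]$ is $2\sigma(n)$-degenerate, so it has an orientation with out-degrees at most $2\sigma(n)$. By (5), the sum of $x_ux_v$ over its edges avoiding $D$ is $O(\sigma(n)\nu)$. By (4), the same bound holds for the sum over $E_0$. Also $x(W\setminus D)=O(\nu)$ by (5). So (1) and (6) give
$$\theta\nu\le 2y/r+O(\sigma(n)\nu). \tag{7}$$

If $k=0$, then $y=0$. Otherwise $\nu\ge y^2/k+(1-y)^2/n$. For $y\ge2\sqrt{k/n}$ this gives $2y/\nu\le2k/y\le\sqrt{kn}$. For smaller $y$, the AM–GM inequality gives $2y/\nu\le\sqrt{kn}/(1-y)=\sqrt{kn}+O(1)$. Lemma 3(a) completes the proof. ∎

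## 4. Proofs of Theorems C and E

For $j\beta<1$, completing the square gives
$$2p\tau+\Big(1-\frac1j\Big)\tau^2-\alpha(p+\tau)^2=c_jp^2-\Big(\frac1j-\beta\Big)\Big(\tau-\frac{j\beta p}{1-j\beta}\Big)^2. \tag{8}$$

**Proof of Theorem C.** The supremum is over a nonempty set, since $K_1\in\mathcal H_1$.

Let $H\in\mathcal H_j$. The off-diagonal entries of $B_j(H)$ are positive, so $\mu_j(H)$ has a positive eigenvector $\xi$. Scale it to have sum $p=1-j\beta$. Extend it to $H\vee T_j(n-|H|)$ by spreading weight $\beta$ evenly on each of the $j$ classes. By (1) and (8), this graph has $\lambda_\alpha\ge\alpha n+\mu_j(H)-o(1)$.

Thus spectral extremal graphs satisfy $\liminf\theta\ge\mu$. Take any sequence of them, and list the vertices $v_1,v_2,\dots$ in order of decreasing weight. Pass to a diagonal subsequence on which $\theta$ tends to a limit $\theta_\infty\in[\mu,\infty]$, each $x_{v_i}$ tends to a limit $\xi_i$, and the adjacency of each pair $v_i,v_{i'}$ is eventually constant.

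*Case 1: $\xi_1>0$.* By (1), $\theta_\infty$ is finite. By (2), each $v_i$ with $\xi_i>0$ has boundedly many non-neighbors. If there were infinitely many such indices, we could greedily find a clique of order $f$. So they are $1,\dots,h$ for some $h$, and all other weights tend to zero uniformly.

Let $H=G[v_1,\dots,v_h]$, and let $C$ be the common neighborhood of its vertices. Let $m_i$ count the non-neighbors of $v_i$ outside $H$. Let $j$ be the largest integer with $K_j[f]\subseteq G[C]$. We may assume that $j$ and the $m_i$ are constant. Then $j\ge1$ and $H\in\mathcal H_j$.

Put $\xi=(\xi_1,\dots,\xi_h)$, $p=\sum\xi_i$ and $\tau=1-p$. Then $x(C)\to\tau$. Applying Lemma 1 to $G[C]$ if $\tau>0$, we get
$$\rho\le\xi^TA(H)\xi+2p\tau+(1-1/j)\tau^2+o(1).$$
Moreover,
$$x^TL(\overline G)x\ge\xi^TL(\overline H)\xi+\sum_i m_i\xi_i^2-o(1).$$
By (1) and (8),
$$\theta_\infty\|\xi\|^2\le\mu_j(H)\|\xi\|^2-\alpha\sum_i m_i\xi_i^2 .$$
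Since $\theta_\infty\ge\mu\ge\mu_j(H)$, these three numbers are equal and every $m_i$ is zero. So $G=H\vee G[C]$.

*Case 2: $\xi_1=0$.* Now $x$ is diffuse, so $\nu\to0$. Since $\theta$ is bounded below, (1) gives $\rho\ge\alpha-o(1)$. Lemma 1 then forces $\alpha=\pi$. Hence $k=0$, $r\ge2$ and $c_{r-1}=0$.

Apply Lemma 2. Inequality (6) holds with $D=W=\emptyset$, so
$$\theta\nu\le2\sum_{uv\in E_0}x_ux_v-\alpha\,x^TL(\overline G)x .$$
Let $H_i=G[U_i]$, and let $x^{(i)}$ be the restriction of $x$ to $U_i$. By (4), the first term on the right is at most
$$(1+O(\varepsilon))\sum_i\mathbb E\big[x^{(i)T}A(H_i)x^{(i)}\big].$$
This sum of expectations is at most $f\nu$, by Lemma 3(b). Keeping only the Laplacian terms inside the sets $U_i$, we obtain
$$\theta\nu\le\sum_i\mathbb E\big[x^{(i)T}B_{r-1}(H_i)x^{(i)}\big]+O(\varepsilon)\nu .$$

Nonempty sets $U_i$ have size tending to infinity, because $x(U_i)\ge1/(2r)$. Also $0\le\mu_\infty\le f$, because $\mathcal H$ contains all edgeless graphs and its members have maximum degree less than $f$. Therefore $\theta_\infty\le\mu_\infty+O(\varepsilon)$. Letting $\varepsilon\to0$ and using $\mu_\infty\le\mu\le\theta_\infty$ gives $\theta_\infty=\mu=\mu_\infty$.

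In both cases $\theta_\infty=\mu<\infty$, which proves the formula. Under the hypotheses of the structural statement, only Case 1 occurs. So every sequence of extremal graphs has a subsequence of the stated form with one fixed $H$. The uniform bound on $|H|$ follows. ∎

**Proof of Theorem E.** Let $0<\alpha<1$ and $F=K_{t,d+1}$. Then $\mathcal H_1$ consists of all graphs with at most $t-1$ vertices. Indeed, the join of such a graph with an independent set has no matching of size $t$, while any $t$ vertices give a $K_{t,f}$.

If $|H|=h$, then $B_1(H)\le B_1(K_h)$ entrywise. By Perron–Frobenius,
$$\mu_1(H)\le\mu_1(K_h)=h\beta/\alpha-1,$$
with equality only for $H=K_h$. So $K_{t-1}$ is the unique maximizer. By Theorem C, every large extremal graph is $G=K_{t-1}\vee R$. Since $G$ is $F$-free, $R$ has maximum degree at most $d$.

Let $\Lambda$ be the Perron root of
$$\begin{pmatrix}\alpha(n-1)+\beta(t-2)&\beta(n-t+1)\\ \beta(t-1)&\alpha(t-1)+d\end{pmatrix}.$$
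Lift its positive eigenvector to a vector $z$ that is constant on $K_{t-1}$ and on $R$. Then $A_\alpha(G)z\le\Lambda z$, with equality exactly when $R$ is $d$-regular. Since $G$ is connected, $\lambda_\alpha(G)\le\Lambda$, with the same equality condition. Any $F$-free graph attaining $\Lambda$ is extremal, so it has this form. For $\alpha=1/2$, the stated bound is $2\Lambda$. ∎

## 5. Graphs close to a complete multipartite graph

From now on $r\ge2$ and $\alpha\le\pi$. Put $X=nx$ and
$$g(t)=\frac{\beta t}{\pi-\alpha t}.$$
The function $g$ is strictly increasing and $g(\pi)=1$. If $\alpha<\pi$, it is smooth on $[0,1]$.

**Lemma 4.**

*(a) Let $\alpha<\pi$, and let $G$ be $F$-free with $\lambda\ge\pi n-o(n)$. Then $\lambda=\pi n+o(n)$, $e(G)=(\pi+o(1))n^2/2$, and $X_v=g(d_v/n)+o(1)$ for all $v$.*

*(b) Let $\alpha=\pi$, $k\ge1$ and $s(n)=O(n)$, and let $G$ be spectral extremal. The conclusions of (a) hold, except at a set $D$ of $k$ vertices, where $d_v=n-o(n)$ and $X_v\sim\sqrt{n/k}$. All other degrees are at most $\pi n+o(n)$.*

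*(c) In both cases, a spectral extremal $G$ has minimum degree at least $\pi n-o(n)$.*

*Proof.* (a) We have $\theta\ge(\pi-\alpha-o(1))n$, so $x$ is diffuse by (1). Lemma 1 gives $\theta\nu\le\rho-\alpha\le\pi-\alpha+o(1)$. Since $\nu\ge1/n$, it follows that $\lambda/n\to\pi$, $\rho\to\pi$ and $n\nu\to1$. Thus, with $D=\emptyset$,
$$\sum_{v\notin D}(X_v-1)^2=o(n). \tag{9}$$
So $x(S)=|S|/n+o(1)$ uniformly in $S$. The edge count follows from $\rho\to\pi$, and the formula for $X_v$ follows from (2).

(b) Take $D$ and $y$ from Section 3, and put $c=(kn)^{-1/2}$. By (7) and the lower bound in Theorem B, $\nu\le(2+o(1))cy$. Since $\nu\ge y^2/k$, we get $y=O(n^{-1/2})$ and $\nu-2cy\le o(1/n)$. On the other hand,
$$\nu-2cy=\sum_{v\in D}(x_v-c)^2+\sum_{v\notin D}\Big(x_v-\frac1n\Big)^2+\frac{1-|D|/k}n+o(1/n).$$
Hence $|D|=k$, $X_v\sim\sqrt{n/k}$ on $D$, and (9) holds. As before, $x(S)=|S|/n+o(1)$ and the edge count follows. By (2), vertices of $D$ have degree $n-O(\sqrt n)$.

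Apply Lemma 2 with uniform weights. Part (ii), applied to $D\cup\{v\}$, gives $a_v=o(1)$ for $v\notin D$. So $d_v\le\pi n+o(n)$, and (2) gives the formula for $X_v$.

(c) Suppose that $d_v/n\to t<\pi$, so $X_v\to z=g(t)<1$. Apply Lemma 2 with uniform weights. It provides $f$ other vertices in one part whose common neighborhood contains $D$ and has size at least $\pi n-o(n)$. Clone $v$ using this neighborhood, and change $X_v$ to $1$.

By (9), the form $X^T(A_\alpha-\lambda I)X$, initially zero, increases by at least
$$n\big(\pi-t\,w(1,z)+\pi z^2\big)-o(n)=n\big(\pi\beta(1-z)^2+(\pi-t)w(1,z)\big)-o(n).$$
Here the terms involving $D$ lose at most $O(\sqrt n)$. The increase is positive, contradicting extremality. ∎

A **frame** of $G$ is a partition $V=D\cup V_1\cup\dots\cup V_r$ with $|D|$ constant and $n_i:=|V_i|=n/r+o(n)$. We use the following notation.

- $K$ is the complete multipartite graph whose classes are the $V_i$ and the singletons of $D$.
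- $m^+$ counts edges inside the $V_i$, and $m^-$ counts non-edges between different $V_i$. The numbers of these at a vertex $v$ are $d^+(v)$ and $d^-(v)$.
- $m_D$ counts non-edges meeting $D$.
- $d^*(v)=d^+(v)+d^-(v)$, $\ \bar m=(m^++m^-)/n$, and $\delta=\max|n_i-n_j|$.

Suppose $m^++m^-+m_D=o(n)$. Then all but $o(n)$ vertices of $V_i$ are twins with neighborhood $V\setminus V_i$. We may **resize** the frame by moving $o(n)$ vertices between these twin classes. This preserves $m^+$, $m^-$ and $m_D$. It also preserves $F$-freeness, since each twin class already has at least $f$ vertices.

Suppose next that $m_D=0$, $\lambda\ge\pi n-o(n)$, and $X$ is bounded outside $D$. For $u\in V_i$, equation (2) gives
$$(\theta+\alpha n_i)X_u=\beta\big(n-X(V_i)\big)+O(d^*(u)),$$
where $\theta+\alpha n_i=\Theta(n)$. Averaging over $V_i$ gives $(\theta+n_i)X(V_i)/n_i=\beta n+O(\bar m)$. Substituting back,
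$$X_u=\zeta_i+O\Big(\frac{d^*(u)+\bar m}n\Big),\qquad \zeta_i=\frac{\beta n}{\theta+n_i}. \tag{10}$$

**Lemma 5.** *Suppose that $G$ has a frame with $m_D=0$ and $m^\pm=O(1)$, and that $\theta\to\infty$. Put $\ell=m^+-m^-$. Then*
$$\frac1\beta=\frac{|D|}{\theta+1}+\sum_i\frac{n_i}{\theta+n_i}+\frac{2\ell}{(\theta+n/r)^2}+O\Big(\frac{1+\delta}{n^3}\Big). \tag{11}$$
*Let $G^*$ be another such graph, with the same $n$ and $|D|$, and with parameters $\delta^*\le1$ and $\ell^*\ge\max(\ell,0)$. If $\lambda_\alpha(G)\ge\lambda_\alpha(G^*)$, then $\delta\le1$ and $\ell=\ell^*$ for large $n$.*

*Proof.* By (2), $X$ is bounded outside $D$, so (10) applies. Define $\hat x$ to be $\beta/(\theta+n_i)$ on $V_i$ and $\beta/(\theta+1)$ on $D$. Put $E=A_\alpha(G)-A_\alpha(K)$ and $M=\lambda I-A_\alpha(K)+\beta J$. Then $M\hat x=\beta\mathbf 1$ and $Mx=\beta\mathbf 1+Ex$. Since $M$ is symmetric,
$$\beta=\beta\,\mathbf 1^T\hat x+\hat x^TEx .$$
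Outside $D$, the entries of both $x$ and $\hat x$ equal $\beta/(\theta+n/r)+O((1+\delta)/n^2)$. Dividing by $\beta^2$ gives (11).

Let $\Psi$ be the main term of (11) for $G^*$, viewed as a function of $\theta$. It is decreasing, so $\Psi(\theta)\le1/\beta+O(n^{-3})$ at the value $\theta$ belonging to $G$.

For $t\sim n/r$, the function $t/(\theta+t)$ has second derivative $-\Theta(\theta/n^3)$. So if $\delta\ge2$, balancing the parts increases the sum in (11) by $\Omega(\theta\delta^2/n^3)$. Replacing $\ell$ by $\ell^*$ adds $\Omega((\ell^*-\ell)/n^2)$. The total increase is at most $O((1+\delta)/n^3)$. Since $\theta\to\infty$, this forces $\delta\le1$, and then $\ell=\ell^*$. ∎

Finally, summing the eigenvalue equations gives $\lambda=\sum d_vx_v$, and hence
$$\lambda-\frac{2e(G)}n=\sum_v\Big(\frac{d_v}n-\pi\Big)(X_v-1). \tag{12}$$

## 6. Proof of Theorem A

Let $G$ be spectral extremal, and write $P=P(n)$. By Lemma 4, $1-o(1)\le X_v=O(1)$. So $1\le w(X_u,X_v)=O(1)$ for all $u,v$. Apply Lemma 2 with uniform weights, and use its partition as a frame with $D=\emptyset$.

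**Step 1: edges inside parts.** The minimum degree bound gives $d^-(v)\le d^+(v)+o(n)$. So every vertex outside $W$ is good.

The sum of squared degrees counts walks of length two. By (4), this sum for $G[V_i\setminus W]$ is at most twice its expectation for $G[U_i]$, hence at most $2P$. The set $W$ is bounded, and it is empty unless $P>(n-1)^2$. Applying the same argument to edges as well, we obtain
$$\sum_v d^+(v)^2=O(P),\qquad m^+=O(n\sigma(n)). \tag{13}$$

**Step 2: missing edges.** Inequality (3) with $G'=K$ gives $m^-=O(m^+)$. So $\bar m^2=O(P/n)$ by Cauchy–Schwarz. At least half the vertices of each part have $d^*=O(\bar m)$. Call these vertices *typical*.

Clone any $v\in V_i$, giving it the common neighbors outside $V_i$ of $f$ other typical vertices of $V_i$. This adds at least $d^-(v)-O(\bar m)$ edges and deletes at most $d^+(v)+O(\bar m)$ edges. By (3), $d^-(v)=O(d^+(v)+\bar m)$. Therefore
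$$\sum_v d^*(v)^2=O(P). \tag{14}$$

**Step 3: part sizes.** We show that $\delta=O(1+\bar m)$. Let $V_1$ be a largest part and $V_2$ a smallest. In (10) we have $\theta+n_i=(\beta+o(1))n$, so
$$\zeta_i=1+o(1),\qquad \zeta_2-\zeta_1=(1+o(1))\frac{\delta}{\beta n}.$$

Take a typical $v\in V_1$. Since $\bar m=o(n)$, we have $X_v=1+o(1)$. Clone $v$, giving it the common neighbors outside $V_2\cup\{v\}$ of $f$ typical vertices of $V_2$. By (3),
$$\sum_{u\in V_1}w(X_u,X_v)-\sum_{u\in V_2}w(X_u,X_v)\le O(1+\bar m).$$
By (10), the left side is $n_1w(\zeta_1,X_v)-n_2w(\zeta_2,X_v)+O(\bar m)$. Both $w$ and its first partial derivative equal $2$ at $(1,1)$. So the left side equals
$$2\delta\Big(1-\frac1{r\beta}+o(1)\Big)+O(\bar m).$$
The hypothesis $\alpha<\pi$ says that $r\beta>1$, and the claim follows.

**Step 4: unbounded $P$.** The numbers $\zeta_i$ differ by $O(\delta/n)$, and $X$ has mean $1$. By (10) and Step 3, both $X_v-1$ and $d_v/n-\pi$ are $O((d^*(v)+1+\bar m)/n)$. Hence (12) and (14) give
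$$\frac{2\,\mathrm{ex}(n,F)}n\le\lambda\le\frac{2e(G)}n+O\Big(\frac{P+n}{n^2}\Big).$$
The same calculation gives $\lambda_\alpha(T_r(n))=2t_r(n)/n+O(1/n)$. If $P$ is unbounded, then $P\ge n$ by Lemma 3(c), and both assertions follow.

**Step 5: bounded $P$.** Now $m^\pm=O(1)$. Resizing to balanced parts shows that $\ell=m^+-m^-\le s(n)$.

Let $G^*\in\mathrm{EX}(n,F)$. Lemma 2 applies to it with uniform weights, and cloning shows that its minimum degree is at least $\pi n-o(n)$. So Step 1 applies, and $G^*$ has $O(1)$ edges inside parts. Since $e(G^*)\ge t_r(n)$, it has $O(1)$ non-edges between parts. Its parts are balanced, since otherwise resizing would add edges. Thus $\ell^*=s(n)$.

Lemma 5 shows that the frame of $G$ is balanced and $\ell=s(n)$. So $e(G)=\mathrm{ex}(n,F)$.

Let $\theta_T$ be the value of $\theta$ for $T_r(n)$. The two graphs differ in $O(1)$ edges, so $\theta-\theta_T=O(1)$. Subtracting the two instances of (11) and multiplying by $(\theta+n/r)^2$ gives
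$$(\theta-\theta_T)(n+O(1))=2s(n)+O(1/n).$$
Hence $\theta-\theta_T=2s(n)/n+O(n^{-2})$. ∎

## 7. Proof of Theorem D

Let $G^*$ be the given edge-extremal graph. We have $K_h\in\mathcal H_r$ and $s(n)=hn/r+O(1)$. Comparing with $\overline{K_k}\vee T_r(n-k)$ shows that $h=k$. Also $\sigma(n)=O(1)$. Put
$$\ell^*=\mathrm{ex}(n,F)-e\big(K_k\vee T_r(n-k)\big),$$
so that $0\le\ell^*=O(1)$. Let $G$ be spectral extremal.

**Step 1: the vertices of large degree.** We claim that there is a set $D$ of $k$ vertices of degree $n-o(n)$, and that all other vertices have degree $\pi n+o(n)$. For $\alpha=\pi$ this is Lemma 4.

Let $\alpha<\pi$ and put $y_v=d_v/n-\pi$. By (13) and Steps 2 and 3 of Section 6, we have $\bar m=O(1)$ and $\delta=O(1)$. Hence $\sum|y_v|=O(1)$. By (12) and Lemma 4(a),
$$\lambda-\frac{2e(G)}n=\sum_v y_v\big(g(\pi+y_v)-1\big)+o(1). \tag{15}$$
The same formula holds for $G^*$, where the right side is $\frac kr(g(1)-1)+o(1)$. The left side is at least as large for $G$ as for $G^*$.

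List the vertices of $G$ by decreasing degree, and pass to a subsequence on which $y_{v_i}\to\eta_i\in[0,1/r]$ for each $i$. Then $\eta_i\to0$. By the minimum degree bound, the vertices after $v_p$ contribute $O(\eta_{p+1})+o(1)$ to (15). Therefore
$$\sum_i\eta_i\big(g(\pi+\eta_i)-1\big)\ge\frac kr\big(g(1)-1\big). \tag{16}$$

We next show that $\sum\eta_i\le k/r$. Fix $p$ and let $Y=\{v_1,\dots,v_p\}$. Split each $V_i\setminus Y$ into cells according to neighborhoods in $Y$. Along a subsequence, each cell has size $o(n)$ or $\Omega(n)$. Call these cells small and large.

Form $G'$ from the complete $r$-partite graph on the sets $V_i\setminus Y$ by adding $Y$ as an independent set. Vertices of large cells keep their neighbors in $Y$. Each small cell is merged into a large cell of the same part and takes its neighbors in $Y$.

Every $f$-vertex subgraph of $G'$ embeds in $G$. Indeed, fix $Y$ and map the other vertices randomly into the corresponding large cells. This succeeds with probability $1-o(1)$, since $m^-=o(n^2)$. So $G'$ is $F$-free. Since $\delta=O(1)$, it has $t_r(n)+n\sum_{i\le p}\eta_i+o(n)$ edges. Hence $\sum_{i\le p}\eta_i\le k/r$.

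Since $g$ is strictly increasing, (16) now forces $\eta_1=\dots=\eta_k=1/r$ and $\eta_{k+1}=0$. This proves the claim.

In both cases, Lemma 4 gives $X_v=1+o(1)$ outside $D$, and $X_v\ge1+c$ on $D$ for a constant $c>0$.

**Step 2: few edges inside parts.** Take the partition from Lemma 2 with uniform weights, and remove $D$ from its parts to obtain a frame. Then $m_D=o(n)$. For $v\notin D$, Lemma 2(ii) applied to $D\cup\{v\}$ gives $d^+(v)=o(n)$. Hence also $d^-(v)=o(n)$. So any bounded subset of $D\cup V_i$ is completely joined to a $K_{r-1}[f]$ in the other parts.

Let $V_i'$ consist of the vertices of $V_i$ adjacent to all of $D$. Then $|V_i\setminus V_i'|\le m_D$, and we have three facts.

- No $v\in V_i$ has $f$ neighbors in $V_i'$. Otherwise the $k+1$ vertices of $D\cup\{v\}$ would be common neighbors of a $K_r[f]$.
- $G[V_i']$ has no matching of size $f$. Otherwise $\overline{K_k}\vee T_r(n-k)$, with a maximum matching added to one Turán class, would be $F$-free. That graph has more than $\mathrm{ex}(n,F)$ edges.
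- $G[V_i]\in\mathcal H$. So $V_i\setminus V_i'$ spans $O(m_D)$ edges.

Together these give $m^+=O(1+m_D)$.

**Step 3: conclusion.** Resize $G^*$ so that it has the same frame as $G$, and use it in (3). Comparing both graphs with $K$ gives
$$2\ell^*-o(1)\le(2+o(1))m^+-(2-o(1))m^--(2+c)m_D. \tag{17}$$
So $m^-=O(1+m_D)=o(n)$. We may therefore resize $G$ to balanced parts, which shows that $m^+-m^--m_D\le\ell^*$. Substituting in (17) gives $c\,m_D\le o(1+m_D)$.

Thus $m_D=0$ for large $n$, and so $m^\pm=O(1)$ and $m^+-m^-\le\ell^*$. Both $G$ and $G^*$ have $\theta\to\infty$; for $\alpha=\pi$ this follows from the lower-bound construction in Section 3. Lemma 5 now gives $e(G)=e(G^*)$. ∎

## 8. Sharpness of Theorem A

Odd wheels have $k=0$, so by [6] the $O(1)$ edge deficit in the second row of the table cannot be replaced by zero.

For $F=2K_{r+1}$ we have $P(n)=\Theta(n^2)$, and $K_1\vee T_r(n-1)$ is edge-extremal [15]. By (15), the eigenvalue error is at least $(g(1)-1)/r-o(1)$, so it has order $P(n)/n^2$.

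The error term is also attained when it is unbounded.

**Proposition 6.** *Let $r\ge2$, $\alpha<\pi$ and $F=K_{r+1}[3]$. Then $P(n)=O(n^{7/3})$, and*
$$0<\limsup_{n\to\infty}\ n^{-1/3}\Big(\mathrm{spex}_\alpha(n,F)-\frac{2\,\mathrm{ex}(n,F)}n\Big)<\infty.$$

*Proof.* Erdős and Simonovits [8] proved that every large edge-extremal graph $G$ for this $F$ is a join of $r$ graphs of orders $n_i=n/r+o(n)$. The first is extremal for $K_{3,3}$, and the others are extremal for $K_{1,3}$. The bounds of Kővári–Sós–Turán and Brown give $\mathrm{ex}(n,K_{3,3})=\Theta(n^{5/3})$, and hence $s(n)=\Theta(n^{5/3})$. Lemma 3 and Theorem A give the upper bounds.

Let $\bar d=2e(G)/n$. Adding a new vertex and cloning it from the last part gives
$$\mathrm{ex}(n+1,F)\ge\mathrm{ex}(n,F)+n-n_r.$$
If $n-n_r\ge\bar d-o(n^{2/3})$, then $s(n+1)\ge(1+(2-o(1))/n)\,s(n)$. This would force $s(n)\ge n^{2-o(1)}$, which is false.

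So for infinitely many $n$, the $\Omega(n)$ vertices of the last part have degree at most $\bar d-\Omega(n^{2/3})$. For these $n$,
$$\lambda_\alpha(G)^2\ge\frac{\|A_\alpha(G)\mathbf 1\|^2}n=\bar d^{\,2}+\frac1n\sum_v(d_v-\bar d)^2\ge\bar d^{\,2}+\Omega(n^{4/3}).$$
Hence $\lambda_\alpha(G)\ge\bar d+\Omega(n^{1/3})$. ∎

The change of behavior at $s(n)=n^{3/2}$ in the table is an instance of the phase transition for degree powers studied by Gao, Liu, Ma and Pikhurko [12].
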